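# Generalized Takahashi manifolds and two-bridge knots: a proof by one linear map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mulazzani and Vesnin proved that every cyclic branched covering of a two-bridge knot is obtained by an explicit surgery on a periodic chain of concentric circles. Their proof identifies the branch knot through a sequence of seven link diagrams. We give a short proof in coordinates. The quotient of the chain, together with its axis, is a union of ellipses, and one diagonal linear map puts it in four-plat position. The Conway parameters are then read off in order of radius.

## 1. The theorem and what is new

The link $\mathcal L_{n,m}\subset S^3$, described in Section 2, has components $A_{k,j}$ and $B_{k,j}$, where $k\in\mathbb Z/n$ and $1\le j\le m$. The *generalized periodic Takahashi manifold* $T_{n,m}(p_j/q_j;r_j/s_j)$ is obtained by $p_j/q_j$ surgery on every $A_{k,j}$ and $r_j/s_j$ surgery on every $B_{k,j}$. The main result of [MV] (Theorem 8 and Corollary 9 of the arXiv version) is the following.

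**Theorem (Mulazzani–Vesnin).** *For all $n,m\ge1$ and all integers $q_j,s_j$, the manifold $T_{n,m}(1/q_j;1/s_j)$ is the $n$-fold cyclic covering of $S^3$ branched over the two-bridge knot with Conway parameters*
$$[-2q_1,2s_1,\dots,-2q_m,2s_m].$$
*Consequently, every cyclic branched covering of a two-bridge knot is a generalized periodic Takahashi manifold.*

**Earlier work.** The manifolds with $m=1$ were introduced by Takahashi [T], and that case of the covering statement is due to Kim, Kim and Vesnin [KKV]. Mulazzani [M] reproved it by showing that the quotient link and its axis form the Borromean rings.

The general proof in [MV] also passes to the quotient. It then identifies the branch knot by an ambient isotopy, drawn in four figures, followed by surgery calculus, drawn in three more. This is the only earlier proof of the general case that I know; the survey [MV2] and the application [B] quote the result from there. Cannon, Floyd, Lambert, Parry and Purcell [CFLPP] obtain a different description of the same coverings, by face pairings. Their argument goes through Heegaard splittings and a surgery link with additional $0$-framed components.

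**What is new.** The contribution is the identification of the branch knot. We write the quotient link as the system of ellipses (2) and apply
$$(x,y,z)\longmapsto(\lambda x,\ y/\lambda,\ z).$$
This replaces the diagrammatic isotopy, for all $m$ at once. The surgery curves become great circles on distinct concentric spheres, so they bound disjoint hemispheres. All the surgeries can therefore be performed simultaneously, and the result is already in Conway's normal form.

The other two ingredients, lifting a surgery and twisting along a disc, are standard [R, Chapters 9 and 10] and are also used in [MV]. Their short proofs are included. The ellipses extend the familiar model of the Borromean rings by three perpendicular ellipses. No result of [MV] is assumed.

## 2. Definitions

### Conway's normal form

Let $\sigma_i$ be the right-handed half twist of strands $i$ and $i+1$ of a four-strand braid. The knot $[c_1,\dots,c_{2m}]$ is obtained from
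$$\sigma_2^{c_1}\sigma_1^{-c_2}\cdots\sigma_2^{c_{2m-1}}\sigma_1^{-c_{2m}}$$
by joining the ends, without further crossings, in the pairs $(12),(34)$ at the start and $(23),(14)$ at the finish. Zero parameters are allowed. The opposite sign convention mirrors the knot, which only reverses the orientation of its branched coverings.

### The link

The diagram of $\mathcal L_{n,m}$ is a closed chain of $2n$ families, alternately of types $A$ and $B$. Each family consists of $m$ concentric circles, and the centres lie on a circle $C$. The $A$-circles are numbered from the outside in and the $B$-circles from the inside out. The circle $A_{k,i}$ clasps $B_{k-1,j}$ and $B_{k,j}$ exactly when $i\le j$. The $A$-circles pass over the $B$-circles on one side of $C$ and under them on the other. In the notation of [MV], $A_{k,j}=c_{2k-1,j}$ and $B_{k,j}=c_{2k,j}$; Remark 2 compares the conventions.

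Such a diagram is the projection of circles lying in two annuli that cross along $C$. To put this in coordinates, write
$$S^3=\{(\xi,\eta,\rho e^{i\theta})\in\mathbb R^2\times\mathbb C:\ \xi^2+\eta^2+\rho^2=1\}.$$
The axis of the chain is $U=\{\rho=0\}$, its core is $C=\{\rho=1\}$, and the two annuli are
$$X=\{\eta=0\}\setminus U,\qquad Y=\{\xi=0\}\setminus U.$$
The diagram is drawn on the sphere $\xi=\eta$. Fix angles
$$\pi>\alpha_1>\beta_1>\alpha_2>\beta_2>\dots>\alpha_m>\beta_m>0,$$
so that $\alpha_i>\beta_j$ exactly when $i\le j$. Then $\mathcal L_{n,m}$ consists of disjoint simple closed curves, each crossing $C$ twice, such that
$$
\begin{aligned}
&A_{k,j}\text{ bounds a disc in }X\text{ meeting }C\text{ in the arc }-\alpha_j\le n\theta-2\pi k\le\alpha_j,\\
&B_{k,j}\text{ bounds a disc in }Y\text{ meeting }C\text{ in the arc }\ \beta_j\le n\theta-2\pi k\le2\pi-\beta_j.
\end{aligned}
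\tag{1}
$$

The shapes of the curves do not matter: *condition (1) determines the link up to isotopy in $S^3\setminus U$.* Indeed, $C$ divides $X\cup Y$ into four half-annuli. In each of them the link consists of disjoint arcs that cut off half-discs on prescribed intervals of $C$. Such an arc system is unique up to an isotopy fixing $C$. The four isotopies do not interfere, because the half-annuli meet only in $C$.

For $n=1$ we write $A_j$ and $B_j$ for the components.

## 3. Proof of the theorem

Write $T_n=T_{n,m}(1/q_j;1/s_j)$.

### Step 1. Pass to the quotient

The map
$$f(\xi,\eta,\rho e^{i\theta})=(\xi,\eta,\rho e^{in\theta})$$
is the $n$-fold cyclic covering $S^3\to S^3$ branched over $U$. Each disc in (1) for $\mathcal L_{1,m}$ misses $U$, so it lifts to $n$ disjoint discs. These lifts satisfy (1) for $\mathcal L_{n,m}$. We may therefore take $\mathcal L_{n,m}=f^{-1}(\mathcal L_{1,m})$.

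Near each lifted disc, $f$ is an orientation-preserving homeomorphism onto its image. It thus preserves meridians and preferred longitudes, and hence surgery slopes. So $f$ and its deck transformations extend from the link exteriors over the surgery solid tori. This makes $T_n$ an $n$-fold cyclic covering of $T_1$ branched over $U$. It remains to identify the pair $(T_1,U)$.

### Step 2. Apply a linear map

Identify $S^3$ with $\mathbb R^3\cup\{\infty\}$, and orient it, by the stereographic projection
$$(x,y,z)=\frac{(\xi,\ \eta,\ \rho\sin\theta)}{1+\rho\cos\theta}.$$
Then $U$ is the unit circle in the plane $z=0$. The annuli $X$ and $Y$ are the planes $y=0$ and $x=0$, with $\infty$ added and the points of $U$ removed. The core $C$ is the extended $z$-axis, on which $z=\tan(\theta/2)$.

Put $a_j=\tan(\alpha_j/2)$ and $b_j=\tan(\beta_j/2)$, and choose $\lambda$ so large that
$$\lambda>a_1>b_1>\dots>a_m>b_m>1/\lambda.$$
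We may take the components of $\mathcal L_{1,m}$ to be the disjoint ellipses
$$A_j=\{y=0,\ \lambda^2x^2+z^2=a_j^2\},\qquad B_j=\{x=0,\ y^2/\lambda^2+z^2=b_j^2\}.\tag{2}$$
They satisfy (1):

- The disc inside $A_j$ meets $C$ in $|z|\le a_j$. It misses the points $(\pm1,0,0)$ of $U$ because $a_j<\lambda$.
- The disc outside $B_j$, which includes $\infty$, meets $C$ in $|z|\ge b_j$. It misses the points $(0,\pm1,0)$ of $U$ because $b_j>1/\lambda$.

Now apply $(x,y,z)\mapsto(\lambda x,y/\lambda,z)$. This map preserves orientation, and hence surgery coefficients. If $R$ denotes distance from the origin, the curves become
$$A_j=\{y=0,\ R=a_j\},\qquad B_j=\{x=0,\ R=b_j\},\qquad U=\{z=0,\ x^2/\lambda^2+\lambda^2y^2=1\}.\tag{3}$$

Along each quarter of the ellipse $U$, the radius $R$ decreases strictly from $\lambda$ on the $x$-axis to $1/\lambda$ on the $y$-axis. Number the quarters $1,2,3,4$ in cyclic order, with $(x,y)$ having the signs
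$$(+,-),\quad(+,+),\quad(-,+),\quad(-,-).$$
Read in the direction of decreasing $R$, the planar curve $U$ is then the trivial four-strand braid, closed by $(12),(34)$ at the start and $(23),(14)$ at the finish.

The surgery curves bound pairwise disjoint hemispheres:

- $A_j$ bounds $\{R=a_j,\ y\ge0\}$, which meets $U$ once in each of strands $2$ and $3$.
- $B_j$ bounds $\{R=b_j,\ x\ge0\}$, which meets $U$ once in each of strands $1$ and $2$.

### Step 3. Read off the knot

Recall the effect of $1/q$ surgery on the boundary of a disc $D$, with meridian $\mu$ and preferred longitude $\ell$. Cut the exterior of $\partial D$ along $D$, make $-q$ full right-handed turns, and reglue. This is a self-homeomorphism of the exterior, supported near $D$, with $\ell\mapsto\ell$ and $\mu\mapsto\mu-q\ell$. It sends the surgery slope $\mu+q\ell$ to $\mu$, so it extends to a homeomorphism from the surgered manifold to $S^3$. The strands through $D$ acquire $-q$ full twists.

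Our $2m$ hemispheres are disjoint, so we can do this along all of them at once. In particular, $T_1\cong S^3$.

To see the image of $U$, use spherical coordinates about the $z$-axis and project along latitude, drawing longitude horizontally and $R$ vertically. The four strands lie in the surface of projection. Each hemisphere is seen edge-on, as a horizontal segment across two adjacent strands. Thus the twist at $A_j$ inserts $\sigma_2^{-2q_j}$, and the twist at $B_j$ inserts $\sigma_1^{-2s_j}$. Since $a_1>b_1>\dots>a_m>b_m$, the trivial braid becomes
$$\sigma_2^{-2q_1}\sigma_1^{-2s_1}\cdots\sigma_2^{-2q_m}\sigma_1^{-2s_m},$$
with the same closing arcs. By definition, this is the knot $[-2q_1,2s_1,\dots,-2q_m,2s_m]$. Together with Step 1, this proves the first assertion.

### Every two-bridge knot occurs

The second assertion follows from the classical fact that a two-bridge knot has a Conway form with an even number of even parameters. We recall the argument.

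By the classification of Schubert and Conway [BZ, Chapter 12], a nontrivial two-bridge knot is represented by a reduced fraction $P/Q$ with $P\ge3$ odd. The knot depends only on $P$ and on $Q$ modulo $P$. Any expansion $P/Q=c_1+1/(c_2+\dots+1/c_N)$ gives Conway parameters for it.

Adding $P$ to $Q$ if necessary, assume that $Q$ is even. Start with $d_0=P$ and $d_1=Q$. While $d_i\ne0$, write
$$d_{i-1}=c_id_i+d_{i+1},\qquad c_i\text{ even},\quad |d_{i+1}|\le|d_i|.$$
The $d_i$ are alternately odd and even. Hence the inequalities are strict, and the process ends at $d_{N+1}=0$ with $N=2m$ even. Take $q_j=-c_{2j-1}/2$ and $s_j=c_{2j}/2$. The trivial knot is $[0,0]$. $\blacksquare$

## 4. Remarks

**Remark 1 (arbitrary coefficients).** Steps 1 and 2 do not use the values of the periodic surgery coefficients, and the disjoint hemispheres show that $\mathcal L_{1,m}$ is a trivial link. Write $L(p,q)$ for $p/q$ surgery on the unknot. It follows that $T_{n,m}(p_j/q_j;r_j/s_j)$ is an $n$-fold cyclic covering of
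$$L(p_1,q_1)\,\#\,L(r_1,s_1)\,\#\cdots\#\,L(p_m,q_m)\,\#\,L(r_m,s_m).$$
The branch knot is the image of the ellipse $U$ in (3), which does not depend on $n$. So the same argument also proves [MV, Theorem 6].

**Remark 2 (conventions).** The link is specified in [MV] by a figure. The description in Section 2 can be checked against the formulas of that paper. In our diagram each circle consists of one overpass and one underpass. Orient all the circles in the same sense. Let $u_{k,j}$ and $v_{k,j}$ be the Wirtinger meridians of the overpasses of $A_{k,j}$ and $B_{k,j}$, with a suitable common choice of sign. Reading along the underpasses gives the respective longitudes
$$v_{k-1,j}\cdots v_{k-1,m}\,v_{k,m}^{-1}\cdots v_{k,j}^{-1},\qquad u_{k+1,j}\cdots u_{k+1,1}\,u_{k,1}^{-1}\cdots u_{k,j}^{-1}.$$
These are exactly the words $h_{k,j}$ and $l_{k,j}$ in the proof of [MV, Theorem 1]. There is no ambiguity of handedness in the link, since the reflection $\xi\mapsto-\xi$ preserves condition (1).
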